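\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Eis}{Eis}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}

\title{Wild base change and motivic zeta functions of Hilbert schemes}
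\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study varieties with trivial canonical bundle over a complete discretely valued field whose residue field is algebraically closed of characteristic $p>0$. Their behaviour under tame base change is recorded by a motivic zeta function, which is expected to be rational. We prove this, with coefficients in the completed Grothendieck ring, for the Hilbert scheme of $n$ points on any surface with trivial canonical bundle. There is no condition on $p$, on $n$, or on the ramification of the surface. We also compute the largest pole from the $p$-adic digits of $n$. The main technical result is a formula for the average volume of a variety over all extensions of a given degree, tame or wild, in terms of one normal crossings model over the ground field. It supplies the zeta function with canonical terms in degrees divisible by $p$.
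\end{abstract}

\tableofcontents

\section{Introduction}
Let $K$ be a complete discretely valued field, of mixed or equal characteristic, whose residue field $k$ is algebraically closed of characteristic $p>0$. Let $X$ be a smooth, projective, geometrically connected $K$-variety with a \emph{gauge form} $\omega$, that is, a nowhere vanishing form of top degree. Its \emph{volume} is
$$\vol(X,\omega)=\sum_C[C]\,\LL^{-\ord_C\omega},$$
where $C$ runs through the components of the special fibre of a weak N\'eron model of $X$. It lies in the ring $\M$ obtained from the Grothendieck ring of $k$-varieties by identifying the source and target of every universal homeomorphism and inverting $\LL=[\A^1_k]$. We write $\Mh$ for the dimensional completion of $\M$. For $p\nmid d$, let $X(d)$ be the base change of $X$ to the extension $K(d)$ of degree $d$, and put
$$Z_{X,\omega}(T)=\sum_{p\nmid d}\vol(X(d),\omega)\,T^d,\qquad c(X,\omega)=\limsup_{p\nmid d}\frac{\dim\vol(X(d),\omega)}{d}.$$
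The first invariant is the \emph{motivic zeta function} of Halle and Nicaise \cite{HN1,HN3}. We call the second the \emph{tame conductor}. If $X$ is an Abelian variety and $\omega$ is a gauge form on its N\'eron model, then $c(X,\omega)$ is the sum of Edixhoven's jumps \cite{E}.

One expects $Z_{X,\omega}$ to be a rational function and $c(X,\omega)$, when finite, to be a rational number. This was proved for tamely ramified Abelian varieties in \cite{HN1}, and follows from \cite{BN} for varieties with a log smooth model. The wildly ramified cases treated in the literature are mostly algebraic groups: Jacobians \cite{HN2}, induced tori and certain semiabelian Jacobians \cite{O}, unirational groups, and Abelian varieties with potentially totally multiplicative reduction \cite{OV}.

This paper treats the Hilbert scheme $S^{[n]}$ of $n$ points on a surface $S$ with a gauge form $\omega$, for instance a K3 surface or a torsor under an Abelian surface. It has dimension $2n$ and carries an induced gauge form $\omega^{[n]}$. Pagano \cite{P} computed its zeta function from that of $S$ when all extensions of degree at most $n$ are tame. For $n\geq p$, a $K$-point of $S^{[n]}$ may be a point of $S$ over a wild extension. Such extensions move in positive-dimensional families, and we know no way of describing a weak N\'eron model of $S$ over a given one of them.

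Our answer is expressed in terms of an \emph{snc-model}: a regular, proper and flat model $\mathscr{X}$ over the ring of integers $R$, whose special fibre $\sum_iN_iE_i$ has strict normal crossings. Every smooth proper surface has one, by \cite{CP} followed by embedded resolution of the special fibre \cite{CJS}. Let $m_i$ be the order of $\omega$ along $E_i$, as a rational section of the relative dualizing sheaf of $\mathscr{X}/R$. For a non-empty set $I$ of indices, put
$$\nu_i=m_i+1-N_i,\qquad N_I=\gcd(N_i\colon i\in I),\qquad E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i.$$
We only consider sets $I$ with $E_I^\circ\neq\emptyset$. For $j\geq0$, let
$$w_j=\min\{\nu_i/N_i\colon i\in I\text{ for some }I\text{ with }p^{j+1}\nmid N_I\}\in\Q\cup\{\infty\}.$$

\begin{theorem}\label{main}
Let $S$ be a smooth, projective, geometrically connected surface over $K$ with a gauge form $\omega$, and choose an snc-model of $S$. Let $n\geq1$ have $p$-adic expansion $\sum_jn_jp^j$.

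(i) There is a finite set $\Sigma\subseteq\Q$ such that
$$Z_{S^{[n]},\omega^{[n]}}(T)\in\Mh\Big[T,\frac{1}{1-\LL^aT^b}\Big]_{(a,b)\in\Z\times\Z_{>0}\colon a/b\in\Sigma}.$$
Each element of $\Sigma$ is a sum of $n$ of the numbers $-\nu_i/N_i$, repetitions allowed.

(ii) With the convention $0\cdot\infty=0$, we have
$$c(S^{[n]},\omega^{[n]})=-\sum_jn_jp^jw_j.$$
If this equals $-\infty$, the zeta function is zero. Otherwise it is the largest pole, in the sense that it is the least value of $\max\Sigma$ for which the inclusion in (i) holds.
\end{theorem}

The proof never examines an individual wild extension. We base change along the universal Eisenstein polynomial of degree $n$, and find that its coefficients provide exactly the parameters needed to make the local equations smooth (Proposition \ref{mass}). This works in every dimension. It computes an intrinsic average $\vol_n(X,\omega)\in\M$ of the volumes of $X$ over the extensions of degree $n$ (Definition \ref{average}).

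\begin{theorem}\label{all}
Suppose that $X$ has an snc-model, as it does if $\dim X\leq2$. Then $\vol_n(X,\omega)=\vol(X(n),\omega)$ for $p\nmid n$, and in $\M[\![T]\!]$ we have
$$\sum_{n\geq1}\vol_n(X,\omega)\,T^n=\sum_I\,[E_I^{(N_I)}]\,(\LL-1)^{|I|-1}\prod_{i\in I}\frac{\LL^{-\nu_i}T^{N_i}}{1-\LL^{-\nu_i}T^{N_i}}.$$
Here $E_I^{(N_I)}\to E_I^\circ$ is the usual cover of degree $N_I$, recalled in Section \ref{eisenstein}.
\end{theorem}

Thus the formula of Denef--Loeser \cite{DL} and Nicaise--Sebag \cite{NS1} from residue characteristic zero holds in its entirety, including the terms of the wild components.

Integrating over Eisenstein polynomials is Serre's idea \cite{Se}. The relation between such mass formulas and the Hilbert scheme of the affine plane was found by Wood and Yasuda \cite{WY}, and motivic mass formulas are due to Yasuda \cite{Y}. The new point here is that the method applies to an arbitrary regular degeneration with normal crossings. For a surface with good reduction, our formula for the volume of $S^{[n]}$ (Theorem \ref{gottsche}) becomes that of G\"ottsche \cite{G}.

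These results fall short of the general rationality problem. We do not treat arbitrary varieties with trivial canonical bundle, and we do not relate the poles to monodromy eigenvalues. Theorem \ref{main} is proved over $\Mh$, and we do not know it over $\M$. The following notation is used throughout:
\begin{tabbing}
$R'$, $K'$: \hspace{0.2in}\= \kill
$R$, $\pi$: \> The ring of integers of $K$, and a fixed uniformizer\\
$k'$: \> A varying perfect field extension of $k$\\
$R'$, $K'$: \> The complete unramified extensions of $R$, $K$ with residue field $k'$\\
$\pi_d$: \> A uniformizer of $K(d)$ with $\pi_d^d=\pi$\\
$a\cdot N$, $a\cdot\nu$: \> The sums $\sum_{i\in I}a_iN_i$ and $\sum_{i\in I}a_i\nu_i$, for $a\in\Z_{>0}^I$
\end{tabbing}

\section{Preliminaries about motivic volumes}
\subsection{Cylinders and integrable sets}
Let $F_b\subseteq\M$ be the subgroup generated by the classes $[W]\LL^{-i}$ with $\dim W-i\leq b$, so that $\Mh=\varprojlim\M/F_b$. The filtration defines the dimension of an element of $\M$ or $\Mh$. We write $x\equiv_by$ if $\dim(x-y)\leq b$. The virtual Poincar\'e polynomial extends continuously to $\Mh$. It shows that a sum of classes $[W]\LL^{-i}$, all taken with positive sign, has dimension $\max(\dim W-i)$. Note that $\LL-1$ is a unit in $\Mh$.

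Symmetric powers of quasi-projective varieties define a homomorphism
$$x\longmapsto\zeta(x;z)=\sum_{r\geq0}\Sym^r(x)z^r$$
from the additive group of $\M$ to $1+z\M[\![z]\!]$, with $\zeta(\LL x;z)=\zeta(x;\LL z)$; see \cite{G} and \cite{CNS}, Chapter 7. Since $\Sym^r(F_b)\subseteq F_{rb}$, it extends continuously to $\Mh$.

Let $Y$ be a smooth quasi-projective $K$-variety of pure dimension $g$. By a \emph{set of points} of $Y$ we mean a collection of subsets of the $Y(K')$, membership in which is unaffected by enlarging $k'$. Images and injectivity are tested over algebraically closed $k'$. A \emph{smooth model} is a smooth separated $R$-scheme $\mathscr{Y}$ of finite type whose generic fibre is open in $Y$. Its Greenberg schemes satisfy $\Gr_\ell(\mathscr{Y})(k')=\mathscr{Y}(R'/\pi^{\ell+1})$ and $\Gr(\mathscr{Y})(k')=\mathscr{Y}(R')$. Let $\theta_\ell$ denote truncation to level $\ell$.

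A \emph{cylinder} is a set of the form $\theta_\ell^{-1}(C)$, for some smooth model $\mathscr{Y}$ and some constructible $C\subseteq\Gr_\ell(\mathscr{Y})$. If $\omega$ is a gauge form on an open subvariety containing the cylinder $B$, put
$$\vol(B,\omega)=\sum_{a\in\Z}\,[\theta_\ell(B\cap\{\ord_{\mathscr{Y}}\omega=a\})]\,\LL^{-a-\ell g}\qquad(\ell\gg0).$$
We omit $\omega$ when it is understood, and write $\dim B$ for $\dim\vol(B)$. We use the following standard consequences of N\'eron smoothening and the change of variables formula (\cite{BLR}, Chapter 3; \cite{Seb,LS,NS2}; \cite{CNS}, Chapters 4--7).

\begin{itemize}
\item[(V1)] Being a cylinder, and the volume, do not depend on the smooth model containing the set. Cylinders are stable under finite unions, differences and products, and the volume is additive and multiplicative. The $R'$-points of a separated $R$-scheme of finite type with generic fibre $Y$ form a cylinder.
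\item[(V2)] Let $h\colon Y'\to Y$ be a morphism and $B$ a cylinder of $Y'$. Then $h(B)$ is contained in a cylinder, and $B\cap h^{-1}(C)$ is a cylinder for every cylinder $C$ of $Y$. If $h$ is \'etale and injective on $B$, then $h(B)$ is a cylinder and $\vol(h(B),\omega)=\vol(B,h^*\omega)$.
\item[(V3)] Let $\mathscr{Y}$ be a separated $R$-scheme of finite type with generic fibre $Y$, and $\mathscr{D}$ a closed subscheme with nowhere dense generic fibre. Let $B$ be a cylinder consisting of $R'$-points of $\mathscr{Y}$. The points of $B$ of order at most $e$ along $\mathscr{D}$ form a cylinder of $Y\setminus\mathscr{D}_K$, whose volume tends to $\vol(B)$ as $e\to\infty$.
\item[(V4)] A countable cover of a cylinder by cylinders has a finite subcover.
\end{itemize}

\begin{definition}
A countable union $U$ of cylinders is \emph{integrable}, with volume $v\in\Mh$, if for every $b$ there is a cylinder $C\subseteq U$ such that $\vol(C')\equiv_bv$ for all cylinders $C'$ with $C\subseteq C'\subseteq U$.
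\end{definition}

\begin{lemma}\label{integrable}
(i) If $U_1\subseteq U_2\subseteq\dots$ are integrable and their volumes converge to $v$, then their union $U$ is integrable with volume $v$.

(ii) The volume of integrable sets is additive on finite disjoint unions and multiplicative on products. It is preserved by \'etale maps which are injective on the set, and by the removal of a nowhere dense closed subvariety.
\end{lemma}
\begin{proof}
Given $b$, choose $j$ such that $\vol(U_{j'})\equiv_bv$ for all $j'\geq j$, and a cylinder $C\subseteq U_j$ with $\vol(C)\equiv_bv$. Let $C'$ be a cylinder between $C$ and $U$. By (V4), it lies in some $U_{j'}$, hence in a cylinder $C''$ with $\vol(C'')\equiv_bv$. Then $\dim(C'\setminus C)\leq\dim(C''\setminus C)\leq b$, which proves (i).

By (V4), an integrable set is an increasing union of cylinders whose volumes converge to its own. So (ii) follows from (i) and (V1)--(V3).
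\end{proof}

\subsection{Vector bundles and symmetric powers}
The only case of Fubini's theorem that we need is the following.

\begin{lemma}\label{fubini}
Let $q\colon V\to Y$ be a vector bundle and $\omega$ a gauge form on $Y$. Let $\omega'$ be a gauge form on an open subvariety of $V$, and $B$ a cylinder of that subvariety. Then $A=q(B)$ is a cylinder. Let $\alpha\in\M$, and suppose that for every $k'$ and every $K'$-point $y$ of $A$ we have, over $k'$,
$$\vol(B_y,\omega'/\omega)\equiv_b\alpha.$$
Then $\vol(B,\omega')\equiv_{b+\dim A}\alpha\vol(A,\omega)$. The same holds with both congruences replaced by equalities.
\end{lemma}
\begin{proof}
Cover $Y$ by finitely many open subvarieties over which $V$ is trivial. By (V2)--(V4), finitely many disjoint cylinders of these subvarieties cover $A$. After cutting $B$ accordingly and rescaling the trivializations, we may assume that $B\subseteq\Gr(\mathscr{Y}\times\A^m)$ for a smooth model $\mathscr{Y}$, and that $\omega$ has constant order on $A$.

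Choose $\ell$ such that each of the finitely many non-empty sets $B^a=B\cap\{\ord\omega'=a\}$ is defined at level $\ell$. Then $A$ is defined at level $\ell$ as well. Every $k'$-point of $\theta_\ell(A)$ lifts to an $R'$-point $y$, and the fibre of $\theta_\ell(B^a)$ over it is $\theta_\ell(B^a_y)$. The hypothesis is therefore a relation between the classes of the fibres of the maps $\theta_\ell(B^a)\to\theta_\ell(A)$, over the perfect closure of each residue field of $\theta_\ell(A)$.

Such a relation involves finitely many varieties and morphisms. It spreads out from a generic point to a finite purely inseparable cover of an open neighbourhood, and this cover does not change classes in $\M$. Noetherian induction on $\theta_\ell(A)$ finishes the proof.
\end{proof}

Now let $Y$ be smooth and projective of positive even dimension, with a gauge form $\omega$. Let $Y^{(r)}$ be the quotient by $\mathfrak{S}_r$ of the variety of $r$-tuples of distinct points. The form $\omega^{\boxtimes r}$ descends to a gauge form on $Y^{(r)}$. For a set $A$ of points of $Y$, let $A^{(r)}$ be the set of points of $Y^{(r)}$ which, for $k'$ algebraically closed, consist of $r$ points of $A$.

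The group $\mathfrak{S}_r$ may have wild stabilizers on the special fibre of a model of $Y^r$. We remove them by attaching labels from a large affine space to the points, as in Totaro's approximation of classifying spaces.

\begin{lemma}\label{sym}
If $A$ is integrable, then $A^{(r)}$ is integrable with volume $\Sym^r(\vol A)$.
\end{lemma}
\begin{proof}
By Lemma \ref{integrable}(i) and the continuity of $\Sym^r$, we may assume that $A$ is a cylinder in a quasi-projective weak N\'eron model $\mathscr{Y}$. Let $M>0$ be even, and let $\mathscr{Q}\subseteq(\A^M_R)^r$ be the complement of the diagonals. Then $\mathfrak{S}_r$ acts freely on $\mathscr{Y}^r\times\mathscr{Q}$, so the quotient $\mathscr{Y}'$ is smooth. Give its generic fibre the product of $\omega^{\boxtimes r}$ and the standard form on $\A^{Mr}$. Let $B\subseteq\Gr(\mathscr{Y}')$ be the image of $A^r\times\Gr(\mathscr{Q})$.

Write $A^a=A\cap\{\ord\omega=a\}$. The quotient map is finite \'etale, so the formation of the quotient commutes with $\Gr_\ell$. For $\ell\gg0$, the set $\theta_\ell(B)$ is thus the disjoint union, over all $(r_a)$ with sum $r$, of open subsets of
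$$\prod_a\Sym^{r_a}\big(\theta_\ell(A^a)\times\A^{M(\ell+1)}\big).$$
Their complements, where two labels have the same reduction, have codimension at least $M$. Hence
\begin{equation}\label{labels}
\LL^{-Mr}\vol(B)\equiv_{r\dim A-M}\LL^{-Mr}\Sym^r(\LL^M\vol A)=\Sym^r(\vol A).
\end{equation}

Let $B_e\subseteq B$ consist of the points whose image in $\mathscr{Y}^r/\mathfrak{S}_r$ has order at most $e$ along the big diagonal. By (V3), it is a cylinder of the vector bundle of labels over $Y^{(r)}$, and $\vol(B_e)\to\vol(B)$. Its image $A_e$ in $Y^{(r)}$ does not depend on $M$, and the $A_e$ exhaust $A^{(r)}$.

A $K'$-point of $A_e$ determines a finite \'etale $R'$-algebra $D$ of rank $r$. The fibre of $B_e$ over it consists of the elements of $D^M$ whose $r$ geometric reductions are distinct, so its volume is $\equiv_{Mr-M}\LL^{Mr}$. By Lemma \ref{fubini}, $A_e$ is a cylinder and
$$\LL^{-Mr}\vol(B_e)\equiv_{\dim A_e-M}\vol(A_e).$$
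In particular, $\dim A_e=\dim B_e-Mr\leq r\dim A$. Together with (\ref{labels}), this gives $\vol(A_e)\equiv_{r\dim A-M}\Sym^r(\vol A)$ for $e\gg0$. Since $M$ is arbitrary, Lemma \ref{integrable}(i) applies.
\end{proof}

\section{Base change along the universal Eisenstein polynomial}\label{eisenstein}
In this section, $X$ is smooth and projective of any dimension $g$, with a gauge form $\omega$. Fix $n\geq1$. Let $\mathscr{E}=\Spec R[c_0^{\pm1},c_1,\dots,c_{n-1}]$, and put
$$c(s)=\sum_{j=0}^{n-1}c_js^j,\qquad P(s)=s^n-\pi c(s),\qquad\mathscr{Z}=\Spec\Og_{\mathscr{E}}[s]/(P).$$
The $R'$-points $c$ of $\mathscr{E}$ are the Eisenstein polynomials of degree $n$ over $R'$. Each defines a totally ramified, possibly inseparable, extension $L_c$ of $K'$, with ring of integers $R'[s]/(P)$ and uniformizer $s$.

Let $H_n=\Res_{\mathscr{Z}_K/\mathscr{E}_K}(X\times\mathscr{Z}_K)$. It is smooth over $\mathscr{E}_K$ of relative dimension $ng$. At a point $\varphi$, its relative tangent space is $\varphi^*T_X$. Choose a basis $e_1,\dots,e_g$ of this module over $\Og_{\mathscr{Z}}$ on which $\omega$ takes the value $1$. Let $\Res\omega$ be the relative top form which takes the value $1$ on the basis $(s^je_i)$, ordered in a fixed way. It is independent of the $e_i$, and
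\begin{equation}\label{norm}
\Res(h\omega)=\Nm(h)\Res\omega
\end{equation}
for every function $h$. We equip $H_n$ with the gauge form $\Omega_n=dc\wedge\Res\omega$, where $dc=dc_0\wedge\dots\wedge dc_{n-1}$.

Let $\Eis_n(X)$ be the set of points $(c,\varphi)$ of $H_n$ with $c\in\mathscr{E}(R')$ and $\varphi\in X(L_c)$. If $\mathscr{X}$ is any projective flat model of $X$, these are the $R'$-points of $\Res_{\mathscr{Z}/\mathscr{E}}(\mathscr{X}\times\mathscr{Z})$. So $\Eis_n(X)$ is a cylinder.

\begin{definition}\label{average}
The \emph{average volume of $X$ in degree $n$} is
$$\vol_n(X,\omega)=\LL^{-(n-1)(g+1)}\vol\big(\Eis_n(X)\cap\{c_0\equiv1\bmod\pi\},\Omega_n\big).$$
\end{definition}

\noindent\textbf{Remark.} The set of $c$ with $c_0\equiv1$ has volume $\LL^{n-1}$. The fibre of $\Eis_n(X)$ over $c$ has volume $\LL^{(n-1)g}\vol(X_{L_c},\omega)$, as one sees from the Weil restriction of a weak N\'eron model of $X_{L_c}$. This explains the normalization and the name. For an Abelian variety, we are averaging the class of the special fibre of the N\'eron model over $L_c$, weighted by the order of $\omega$.

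\medskip
Now let $\mathscr{X}$ be an snc-model of $X$. Near a point of $E_I^\circ$ we can write $\pi=u\prod_{i\in I}x_i^{N_i}$, where $x_i$ is an equation for $E_i$ and $u$ is a unit. For $e\mid N_I$, the equations $w^eu=1$ glue to a finite cover $E_I^{(e)}\to E_I^\circ$.

\begin{proposition}\label{mass}
Let $n\geq1$ be arbitrary and let $p\nmid d$. Form $\Eis_n(X(d))$ over $K(d)$, using the uniformizer $\pi_d$. Then
$$\vol\big(\Eis_n(X(d)),\Omega_n\big)=\LL^{(n-1)(g+1)}\sum_I\,[E_I^{(\gcd(d,N_I))}]\,(\LL-1)^{|I|}\sum_{\substack{a\in\Z_{>0}^I\\ a\cdot N=nd}}\LL^{-a\cdot\nu}.$$
Moreover,
$$\vol_n(X,\omega)=\sum_I\,[E_I^{(N_I)}]\,(\LL-1)^{|I|-1}\sum_{\substack{a\in\Z_{>0}^I\\ a\cdot N=n}}\LL^{-a\cdot\nu}.$$
\end{proposition}
\begin{proof}
In this proof, $\mathscr{E}$ and $\mathscr{Z}$ are taken over $\Og_{K(d)}$, so that $s^n=\pi_dc(s)$ and $s^{nd}=\pi c(s)^d$. A point $\varphi\in X(L_c)$ extends to $\Spec\Og_{L_c}\to\mathscr{X}$. The closed point is sent to some $E_I^\circ$, and the orders $a_i$ of $\varphi$ along the $E_i$ satisfy $a\cdot N=nd$. We fix $I$ and $a$ and compute the volume of the corresponding points. By additivity, we may work near a closed point $\xi\in E_I^\circ$.

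\emph{A local equation.} Complete $(x_i)_{i\in I}$ to a regular system of parameters $x_1,\dots,x_{g+1}$ at $\xi$. The resulting map to $\A_R^{g+1}$ is unramified at $\xi$. Hence an affine neighbourhood $U$ of $\xi$ is a closed subscheme of an affine scheme $\mathscr{W}$ which is \'etale over $\A^{g+1}_R$ (\cite{EGA}, 18.4.7). Lift $u$ to $\mathscr{W}$, and put
$$F=u\prod_{i\in I}x_i^{N_i}-\pi.$$
This function vanishes on $U$, and it is a regular parameter of $\mathscr{W}$ at $\xi$. After shrinking, we may therefore assume that $u$ is a unit on $\mathscr{W}$, that $U$ is defined by $F=0$, and that $U$ meets no $E_i$ with $i\notin I$. On $U$ we then have
$$\omega=h\prod_{i\in I}x_i^{m_i}\cdot\frac{dx_1\wedge\dots\wedge dx_{g+1}}{dF}$$
for a unit $h$.

\emph{A smooth model.} Let $y_1,\dots,y_{g+1}$ be the coordinates on $(\Gm^I\times\A^{g+1-|I|})_{\mathscr{Z}}$. Let $\mathscr{W}_a$ be the pull-back of $\mathscr{W}$ under the substitution $x_i=s^{a_i}y_i$ for $i\in I$, and $x_i=y_i$ otherwise. On $\mathscr{W}_a$ we have $F=\pi\Phi$, where
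$$\Phi=c(s)^d\,G-1,\qquad G=u\prod_{i\in I}y_i^{N_i}.$$
The scheme $\Res_{\mathscr{Z}/\mathscr{E}}\mathscr{W}_a$ is smooth, with gauge form $dc\wedge\Res(dy)$. On it, write $\Phi=\sum_{j<n}\Phi_js^j$, and let $\mathscr{U}$ be the closed subscheme $\Phi_0=\dots=\Phi_{n-1}=0$. The generic fibre of $\mathscr{U}$ is the open subset of $H_n$ where $\varphi$ factors through $U$. Its integral points are the pairs $(c,\varphi)$ for which $\varphi\in U(\Og_{L_c})$ has orders $a$.

Modulo $\pi_d$, the algebra $\Og_{\mathscr{Z}}$ becomes the constant family $k[s]/(s^n)$. So the special fibre of $\Res_{\mathscr{Z}/\mathscr{E}}\mathscr{W}_a$ is a product $\mathscr{E}_k\times J$. Here $\mathscr{E}_k$ is the group of units of $k[s]/(s^n)$, the function $G$ depends only on the factor $J$, and the \'etale coordinates $y_i$ give
$$J\cong(E_I^\circ\cap U)\times\Gm^I\times\A^{(n-1)(g+1)}.$$
Since $p\nmid d$, the map $c\mapsto c^d$ is \'etale on $\mathscr{E}_k$. The differentials of the $\Phi_j$ are therefore independent already in the directions of $\mathscr{E}_k$. Thus $\mathscr{U}$ is smooth, whatever the powers of $p$ dividing $n$ and the $N_i$.

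The $d$-th power map is an automorphism of the group of units congruent to $1$ modulo $s$. Hence $\mathscr{U}_k$ is the product of $\A^{(n-1)(g+1)}$ with
\begin{equation}\label{torus}
\Big\{c_0^d\,u\prod_{i\in I}y_i^{N_i}=1\Big\}\subseteq(E_I^\circ\cap U)\times\Gm^I\times\Gm.
\end{equation}
The character $c_0^d\prod y_i^{N_i}$ is the $\gcd(d,N_I)$-th power of a primitive character. After a change of coordinates on the torus, (\ref{torus}) becomes the product of $\Gm^{|I|}$ with the restriction of $E_I^{(\gcd(d,N_I))}$ to $U$. In the same way, its subscheme $c_0=1$ is the product of $\Gm^{|I|-1}$ with the restriction of $E_I^{(N_I)}$.

\emph{The order of the form.} The canonical sheaf of $\mathscr{U}$ is generated by
$$\frac{dc\wedge\Res(dy)}{d\Phi_0\wedge\dots\wedge d\Phi_{n-1}}.$$
On the generic fibre, which is smooth over that of $\mathscr{E}$, this equals $\pm dc\wedge\Res(dy/d\Phi)$, where $d\Phi$ is taken relative to $\mathscr{Z}$. Now $dx=s^{\sum a_i}dy$ and $dF=s^{nd}c(s)^{-d}d\Phi$. Consequently $\omega$ is a unit times
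$$s^{\sum a_i(m_i+1)-nd}\,dy/d\Phi=s^{a\cdot\nu}\,dy/d\Phi.$$
Since $\Nm(s)=\pm\pi_dc_0$, it follows from (\ref{norm}) that $\Omega_n$ has order $a\cdot\nu$ along $\mathscr{U}_k$. Summing over $I$, over $a$ and over a partition of $E_I^\circ$ gives both formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The generating series is obtained by summing the second formula of Proposition \ref{mass}. For the first assertion, let $p\nmid d$. By definition, $\Eis_1(X(d))$ is the product of the set of units with the set of all points of $X(d)$, so it has volume $(\LL-1)\vol(X(d),\omega)$. Its subset $c_0\equiv1$ has volume $\vol(X(d),\omega)$. The preceding proof, with $n=1$, computes the volume of this subset as
$$\sum_I\,[E_I^{(N_I)}]\,(\LL-1)^{|I|-1}\sum_{a\cdot N=d}\LL^{-a\cdot\nu},$$
which is $\vol_d(X,\omega)$.
\end{proof}

\section{The volume of the Hilbert scheme}
From now on, $S$ is a surface as in Theorem \ref{main}. The scheme $S^{[n]}$ is smooth, projective and geometrically connected of dimension $2n$ \cite{F}. Let $S^{[n]}_0$ be the dense open subset parametrizing \'etale subschemes. It is the quotient of the variety of $n$-tuples of distinct points by $\mathfrak{S}_n$, so $\omega^{\boxtimes n}$ descends to a gauge form $\omega^{[n]}$ on it. The following fact is well known; we include a proof which covers characteristic $2$.

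\begin{lemma}
The form $\omega^{[n]}$ extends to a gauge form on $S^{[n]}$.
\end{lemma}
\begin{proof}
First take the plane $\A^2_\Z$ with the form $dx\wedge dy$. Its Hilbert scheme is smooth over $\Z$, and the \'etale locus is dense in every fibre. So the divisor of the induced form is horizontal. It is trivial in characteristic zero \cite{B}, hence trivial.

In general, we may pass to an algebraic closure of $K$. A finite subscheme of $S$ has a neighbourhood with an \'etale map to $\A^2$ which embeds that subscheme. Near the corresponding point, this induces an \'etale map of Hilbert schemes. If $\omega=h\,dx\wedge dy$, then $\omega^{[n]}$ is the pull-back of $(dx\wedge dy)^{[n]}$ multiplied by the unit $\Nm(h)$.
\end{proof}

Let $A_m$ be the set of points of $S^{[m]}_0$ whose subscheme is the spectrum of a totally ramified field extension of $K'$.

\begin{proposition}\label{field}
The set $A_m$ is integrable, and
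$$\vol(A_m,\omega^{[m]})=\frac{\LL^{2-2m}}{\LL-1}\,\vol(\Eis_m(S),\Omega_m).$$
\end{proposition}
\begin{proof}
Let $V\to S_0^{[m]}$ be the vector bundle whose fibre at a subscheme $Z$ is $\Gamma(Z,\Og_Z)$. Let $H_m^0\subseteq H_m$ be the open subset where $P$ is separable and $\varphi$ is a closed immersion. It is dense, because $H_m$ is smooth over $\mathscr{E}_K$ and its geometric fibres over separable polynomials are isomorphic to $S^m$. Sending $(c,\varphi)$ to the image $Z$ of $\varphi$, together with the function $s$ on $Z$, defines an open immersion $H_m^0\to V$. Indeed, one recovers $P$ as the characteristic polynomial of $s$.

Let $dP=\pm\pi^mdc$ be the standard form on the space of monic polynomials. We compare $dP\wedge\Res\omega$ with $\omega^{[m]}$ on the \'etale cover where the points of $Z$ are ordered. Let $s_1,\dots,s_m$ be the values of $s$ at these points, and $\Delta=\prod_{i<j}(s_i-s_j)$. Then
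$$dP=\pm\Delta\,ds_1\wedge\dots\wedge ds_m,\qquad\Res\omega=\pm\Delta^{-2}\omega^{\boxtimes m}.$$
The second identity holds because the basis $1,s,\dots,s^{m-1}$ has determinant $\pm\Delta$ with respect to the idempotents, and $S$ has dimension two. Hence
\begin{equation}\label{jacobian}
\frac{dP\wedge\Res\omega}{\omega^{[m]}}=\pm\frac{ds_1\wedge\dots\wedge ds_m}{\Delta}.
\end{equation}
At the point $s$ of $\Gamma(Z,\Og_Z)$, the right-hand side takes the value $\pm1$ on $1\wedge s\wedge\dots\wedge s^{m-1}$.

Choose a projective flat model $\mathscr{X}$ of $S$. On $\Res_{\mathscr{Z}/\mathscr{E}}(\mathscr{X}\times\mathscr{Z})$, consider the product of the discriminant of $P$ with the zeroth Fitting ideal of the cokernel of $\Og_{\mathscr{X}}\to\varphi_*\Og_{\mathscr{Z}}$, where both sheaves are taken in the universal family. On the generic fibre, this ideal cuts out the complement of $H_m^0$. Let $B_e\subseteq\Eis_m(S)$ be the set where it has order at most $e$. By (V3), $B_e$ is a cylinder of $H^0_m$, and its volume tends to that of $\Eis_m(S)$.

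The order in question is the valuation of the discriminant of $\Og_{L_c}$, plus the colength in $\Og_{L_c}$ of the coordinate ring of the closure of $Z$. It therefore depends only on $Z$. It follows that a non-empty fibre of $B_e$, over $Z=\Spec L$, consists of all the uniformizers of $L$. For each of them, the powers $1,s,\dots,s^{m-1}$ form an $R'$-basis of $\Og_L$. So with respect to (\ref{jacobian}) the fibre has volume $\LL^m(\LL^{-1}-\LL^{-2})$.

Let $A_{m,e}$ be the image of $B_e$ in $S_0^{[m]}$. By Lemma \ref{fubini}, it is a cylinder and
$$\LL^{-m}\vol(B_e,\Omega_m)=\LL^{m-2}(\LL-1)\vol(A_{m,e},\omega^{[m]}).$$
The $A_{m,e}$ exhaust $A_m$, and we conclude by Lemma \ref{integrable}(i).
\end{proof}

\noindent\textbf{Remark.} For a variety of dimension $g$, the factor $\Delta^{-1}$ in (\ref{jacobian}) would be $\Delta^{1-g}$, and the volume of the fibre would depend on the discriminant of $L$. This dependence disappears only for surfaces.

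\begin{theorem}\label{gottsche}
Choose an snc-model of $S$. For $p\nmid d$, put $\beta_I(d)=[E_I^{(\gcd(d,N_I))}\times\Gm^{|I|-1}]$. Then in $\Mh[\![z]\!]$ we have
$$\sum_{n\geq0}\vol(S^{[n]}(d),\omega^{[n]})\,z^n=\prod_{m\geq1}\ \prod_I\ \prod_{\substack{a\in\Z_{>0}^I\\ a\cdot N=md}}\zeta\big(\beta_I(d);\,\LL^{m-1-a\cdot\nu}z^m\big).$$
\end{theorem}
\begin{proof}
Let $k'$ be algebraically closed. Then every finite extension of $K'$ is totally ramified. So a $K'$-point of $S_0^{[n]}$ is, in a unique way, a disjoint union of $r_m$ points of $A_m$ for each $m$, where $\sum mr_m=n$.

Fix the $r_m$. Let $Y$ be the dense open subset of $\prod_m(S^{[m]})^{(r_m)}$ where all the subschemes are \'etale and pairwise disjoint. It is the quotient of the variety of $n$-tuples of distinct points of $S$ by a subgroup of $\mathfrak{S}_n$. Hence the map $Y\to S_0^{[n]}$ given by taking unions is \'etale and respects the gauge forms. It maps $Y\cap\prod_mA_m^{(r_m)}$ bijectively onto the set of points of type $(r_m)$. By Lemmas \ref{integrable} and \ref{sym}, this set has volume $\prod_m\Sym^{r_m}(\vol A_m)$. Since removing the complement of $S_0^{[n]}$ does not change the volume,
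$$\sum_{n\geq0}\vol(S^{[n]},\omega^{[n]})\,z^n=\prod_{m\geq1}\zeta(\vol A_m;z^m).$$

Apply this to $S(d)$ over $K(d)$. By Propositions \ref{mass} and \ref{field}, the set $A_m$ for $S(d)$ has volume
$$\LL^{m-1}\sum_I\beta_I(d)\sum_{a\cdot N=md}\LL^{-a\cdot\nu}.$$
The theorem follows because $\zeta$ turns sums into products and $\zeta(\LL x;z)=\zeta(x;\LL z)$.
\end{proof}

\section{Applications to motivic zeta functions and conductors}
Call a pair $(m,I)$ \emph{admissible} if $v_p(N_I)\leq v_p(m)$. If $p\nmid d$, the equation $a\cdot N=md$ has no solution unless $(m,I)$ is admissible. Let $\Sigma$ be the finite set of all numbers
$$-\sum_{j}m_j'\,\nu_{i_j}/N_{i_j},$$
where $n=\sum_jm_j'$ is a partition, and each $i_j$ lies in a set $I_j$ such that $(m_j',I_j)$ is admissible.

\subsection{Rationality}
\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $Q$ be the product of $p$ and all the $N_i$. It suffices to treat the part of the zeta function in which $d$ lies in a fixed class modulo $Q$ prime to $p$. The $\beta_I(d)$ are then constant.

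Let $f(z)=\sum f_rz^r$ be a series with $f_0=1$, and $(t_a)$ a finite family of variables. The coefficient of $z^r$ in $\prod_af(t_az)$ is $\sum_\lambda f_{\lambda_1}f_{\lambda_2}\cdots M_\lambda(t)$, where $\lambda$ runs through the partitions of $r$ and $M_\lambda$ is the monomial symmetric function. We apply this to each pair $(m,I)$ in Theorem \ref{gottsche}. It shows that our series is a finite $\M$-linear combination of the specializations at $t=\LL$ of the series
$$\Psi=\sum_dT^d\prod_{(m,I)}M_{\lambda(m,I)}\big(t^{-a\cdot\nu}\colon a\in\Z^I_{>0},\ a\cdot N=md\big)\in\Z[t^{\pm1}][\![T]\!].$$
Here the product runs over admissible pairs, and $\sum m\,|\lambda(m,I)|=n$.

Each $M_\lambda$ is a polynomial in the power sums with rational coefficients, independent of the number of variables. So $\Psi$ is a $\Q$-linear combination of series
\begin{equation}\label{cone}
\sum_{d,\,a^{(1)},\dots,a^{(l)}}t^{-\sum_jr_j\,a^{(j)}\cdot\nu}\,T^d.
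\end{equation}
In such a series, admissible pairs $(m_j',I_j)$ and integers $r_j\geq1$ with $\sum r_jm_j'=n$ are fixed, and $a^{(j)}\in\Z_{>0}^{I_j}$ satisfies $a^{(j)}\cdot N=m_j'd$.

The indices in (\ref{cone}) are the points of a lattice coset lying in the relative interior of the cone over a product of simplices. Triangulate this cone without adding rays. It follows that (\ref{cone}) becomes a polynomial after multiplication by a product of factors $1-t^aT^b$ attached to the rays. A ray corresponds to a choice of $i_j\in I_j$ for each $j$. Along it we have $b>0$ and
$$a/b=-\sum_jr_jm_j'\,\nu_{i_j}/N_{i_j}\in\Sigma.$$
Thus a product of such factors turns $\Psi$ into an element of $\Q[t^{\pm1}][T]$. This element has integer coefficients, because $\Psi$ does. We may therefore substitute $t=\LL$.
\end{proof}

\subsection{The tame conductor}
\begin{proof}[Proof of Theorem \ref{main}(ii)]
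Each $\beta_I(d)$ is the class of a non-empty variety, so there is no cancellation of leading terms in Theorem \ref{gottsche}. Hence
\begin{equation}\label{dimension}
\dim\vol(S^{[n]}(d),\omega^{[n]})=-\min\sum_ja^{(j)}\cdot\nu+O(1).
\end{equation}
The minimum is over all partitions $n=\sum m_j'$ and all choices of $I_j$ and $a^{(j)}\in\Z_{>0}^{I_j}$ with $a^{(j)}\cdot N=m_j'd$. The volume is zero if there is no such choice.

If $a\cdot N=md$ with $p\nmid d$, then $(m,I)$ is admissible, so $a\cdot\nu\geq md\,w_{v_p(m)}$. Conversely, suppose that $w_{v_p(m)}=\nu_i/N_i$ with $i\in I$ and $(m,I)$ admissible. Let $d$ be large and divisible by the prime-to-$p$ parts of all the multiplicities. Then $N_I\mid md$, so we can solve $a\cdot N=md$ with $a_i>0$ and $1\leq a_{i'}\leq N_i$ for $i'\neq i$. This solution has $a\cdot\nu=md\,w_{v_p(m)}+O(1)$. By (\ref{dimension}),
$$c(S^{[n]},\omega^{[n]})=-\min_{n=\sum m_j'}\ \sum_jm_j'\,w_{v_p(m_j')}=\max\Sigma.$$
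If $\Sigma$ is empty, this is $-\infty$ and all the volumes vanish.

To find the minimum, let $\sigma_l$ be the sum of those parts of a partition which are divisible by $p^l$. The quantity to be minimized is $\sum_l(\sigma_l-\sigma_{l+1})w_l$. Since $w_0\geq w_1\geq\dots$, it can only decrease when the $\sigma_l$ increase. We always have $\sigma_l\leq p^l\lfloor n/p^l\rfloor$, and equality holds for all $l$ at once for the partition with $n_j$ parts equal to $p^j$. This proves the formula.

Finally, suppose that the zeta function lies in the ring of Theorem \ref{main}(i) for some finite set $\Sigma'$. Then its coefficient of $T^d$ has dimension at most $d\max\Sigma'+O(1)$. Hence $\max\Sigma'\geq c(S^{[n]},\omega^{[n]})=\max\Sigma$.
\end{proof}

By (V2) and (V3), volumes in $\Mh$ depend only on a dense open subset. So Theorem \ref{main} also holds for every smooth projective variety birational to $S^{[n]}$ on which $\omega^{[n]}$ is a gauge form.

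\medskip
\noindent\textbf{Example.} Let $E$ be an elliptic curve with good reduction, and let $C$ be a torsor under $E$ of order $p$. The minimal regular model of $C$ has special fibre $pC_0$ with $C_0$ smooth; see \cite{LLR}, Theorem 6.6, and Corollary 6.7 for existence. Then $S=C\times E$ has an snc-model with a single component $E_1=C_0\times E_k$, of multiplicity $p$. The zeta function of $S$ is zero, as is that of $S^{[n]}$ whenever $p\nmid n$. On the other hand,
$$Z_{S^{[p]},\omega^{[p]}}(T)=\LL^{p-1}[E_1]\left(\frac{\LL^{-\nu_1}T}{1-\LL^{-\nu_1}T}-\frac{\LL^{-p\nu_1}T^p}{1-\LL^{-p\nu_1}T^p}\right).$$
So for $n\geq p$, the poles for $S^{[n]}$ need not be sums of poles for $S$, in contrast with the tame situation of \cite{P}.

\subsection{Euler characteristics}
Let $s(X)$ be the Euler characteristic of the special fibre of a weak N\'eron model of $X$. For the surface itself, $s(S)$ involves only the components of multiplicity one. The Hilbert schemes see all the others.

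\begin{corollary}
For every snc-model of $S$,
$$\sum_{n\geq0}s(S^{[n]})\,z^n=\prod_i\prod_{a\geq1}(1-z^{aN_i})^{-\chi(E_i^\circ)}.$$
In particular, the integers $s(S^{[n]})$ determine $\sum_{N_i=N}\chi(E_i^\circ)$ for every $N$, including those divisible by $p$.
\end{corollary}
\begin{proof}
Take $d=1$ in Theorem \ref{gottsche}. The coefficients on both sides come from $\M$ and agree in $\Mh$. So they have the same virtual Poincar\'e polynomial, and hence the same Euler characteristic. By Macdonald's formula, $\chi$ sends $\zeta(x;z)$ to $(1-z)^{-\chi(x)}$, and $\chi(\beta_I(1))=0$ for $|I|\geq2$. The last assertion follows by M\"obius inversion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
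\bibitem{BN} E. Bultot, J. Nicaise, \emph{Computing motivic zeta functions on log smooth models}, arXiv:1610.00742.
\bibitem{CNS} A. Chambert-Loir, J. Nicaise, J. Sebag, \emph{Motivic integration}, Progr. Math. 325, Birkh\"auser, 2018.
\bibitem{CJS} V. Cossart, U. Jannsen, S. Saito, \emph{Desingularization: invariants and strategy. Application to dimension 2}, Lecture Notes in Math. 2270, Springer, 2020.
\bibitem{CP} V. Cossart, O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019).
\bibitem{DL} J. Denef, F. Loeser, \emph{Geometry on arc spaces of algebraic varieties}, arXiv:math/0006050.
\bibitem{E} B. Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. 81 (1992).
\bibitem{F} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).
\bibitem{G} L. G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. 8 (2001).
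\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).
\bibitem{HN1} L. H. Halle, J. Nicaise, \emph{Motivic zeta functions of abelian varieties, and the monodromy conjecture}, Adv. Math. 227 (2011).
\bibitem{HN2} L. H. Halle, J. Nicaise, \emph{N\'eron models and base change}, Lecture Notes in Math. 2156, Springer, 2016.
\bibitem{HN3} L. H. Halle, J. Nicaise, \emph{Motivic zeta functions of degenerating Calabi--Yau varieties}, arXiv:1701.09155.
\bibitem{LLR} Q. Liu, D. Lorenzini, M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157 (2004).
\bibitem{LS} F. Loeser, J. Sebag, \emph{Motivic integration on smooth rigid varieties and invariants of degenerations}, Duke Math. J. 119 (2003).
\bibitem{NS1} J. Nicaise, J. Sebag, \emph{Motivic Serre invariants, ramification, and the analytic Milnor fiber}, Invent. Math. 168 (2007).
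\bibitem{NS2} J. Nicaise, J. Sebag, \emph{A note on motivic integration in mixed characteristic}, preprint, 2009.
\bibitem{O} O. Overkamp, \emph{Jumps and motivic invariants of semiabelian Jacobians}, arXiv:1710.06663.
\bibitem{OV} O. Overkamp, I. Vanni, \emph{Unirational algebraic groups and tame ramification}, arXiv:2604.18436.
\bibitem{P} L. Pagano, \emph{Motivic zeta function of the Hilbert schemes of points on a surface}, preprint, 2020.
\bibitem{Seb} J. Sebag, \emph{Int\'egration motivique sur les sch\'emas formels}, Bull. Soc. Math. France 132 (2004).
\bibitem{Se} J.-P. Serre, \emph{Une ``formule de masse'' pour les extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R. Acad. Sci. Paris 286 (1978).
\bibitem{WY} M. M. Wood, T. Yasuda, \emph{Mass formulas for local Galois representations and quotient singularities I: a comparison of counting functions}, Int. Math. Res. Not. (2015).
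\bibitem{Y} T. Yasuda, \emph{Motivic versions of mass formulas by Krasner, Serre and Bhargava}, preprint.
\end{thebibliography}
\end{document}
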